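\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Closed positive forms on compact solvmanifolds]
{Closed positive forms up to the middle degree on compact solvmanifolds}
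\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact solvmanifold of complex dimension $n$ with an invariant
complex structure $J$ which maps the derived algebra into the nilradical.
We prove that if $M$ carries a closed positive definite $(p,p)$-form for some
$1\le p\le n/2$, then $M$ is K\"ahler and flat. In the completely solvable case,
and so for every nilmanifold, $M$ is a complex torus. For nilpotent complex
structures, and for solvmanifolds of splitting type built from them, a closed
$2p$-form taming $J$ is enough. The bound $p\le n/2$ is optimal in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a complex manifold of complex dimension $n$. A real $2p$-form $\Psi$
\emph{tames} $J$ if
\[
\Psi(X_1,JX_1,\dots,X_p,JX_p)>0
\]
whenever the tangent vectors $X_1,\dots,X_p$ are independent over $\C$. A closed
taming $2p$-form is also called $p$-symplectic, and $p$-K\"ahler if it has type
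$(p,p)$. We call a real $(p,p)$-form \emph{definite} if at each point it equals
$i^{p^2}\sum_j\alpha_j\wedge\bar\alpha_j$ for some basis $(\alpha_j)$ of
$\Lambda^{p,0}$. Definite forms tame $J$. The powers of a K\"ahler form are closed
and definite.

By a compact solvmanifold we mean the quotient $\Gamma\backslash G$ of a simply
connected solvable Lie group by a lattice. K\"ahler nilmanifolds are tori
\cite{BG,Ha1}, and so are K\"ahler solvmanifolds of completely solvable type
\cite{Ha2}. For invariant complex structures, the K\"ahler form was replaced by a
taming symplectic form by Enrietti, Fino and Vezzoni \cite{EFV} on nilmanifolds, and
by Fino and Kasuya \cite{FK} in the completely solvable case; see also \cite{FKV}.
These papers were motivated by the question of Streets and Tian \cite{ST}, whether a
compact complex manifold with a taming symplectic form is K\"ahler. Cao and Chen
\cite{CC} answered it for compact homogeneous quotients, and Chen and Zheng \cite{CZ}
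in general. So the case $p=1$ is now understood.

In higher degree the analogous statement is false. Alessandrini and Bassanelli
\cite{AB} found non-toral nilmanifolds of complex dimension $2k+1$ which are
$p$-K\"ahler exactly for $p>k$. One can then ask for which pairs $(n,p)$ the rigidity
of \cite{BG,EFV,FK} persists. Sferruzza and Tardini \cite{SfT} gave obstructions on
nilmanifolds with nilpotent complex structure. Fino and Mainenti \cite{FM} proved that
a $2$-K\"ahler nilmanifold is a torus if $n=4$, or if $n\ge4$ and $J$ is
quasi-nilpotent. Further classes are treated in \cite{Ca,FGM,LT,MM}. To our knowledge,
no sharp range valid for all $p$ was known, even on nilmanifolds. We show that the
threshold is the middle degree.

\begin{thmA}
Let $M=\Gamma\backslash G$ be a compact solvmanifold of complex dimension $n$, with an
invariant complex structure $J$ such that $J[\g,\g]$ lies in the nilradical of $\g$.
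Let $1\le p\le n/2$. Then $M$ admits a closed definite $(p,p)$-form if and only if it
admits an invariant flat K\"ahler metric. If $G$ is completely solvable, this happens
if and only if $M$ is a complex torus.
\end{thmA}

The hypothesis on $J$ holds for every invariant complex structure on a nilmanifold,
for complex parallelizable solvmanifolds, and whenever $J$ preserves the nilradical.
The form is not assumed to be invariant.

In the second theorem the form may have components of any type. We say that $(\g,J)$
is of \emph{splitting type} if $\g=\fb\ltimes\n$, where $\fb$ is abelian, $\n$ is
nilpotent, both are $J$-invariant, and $\fb$ acts on $\n$ by derivations commuting
with $J$. The case $\fb=0$ is allowed.

\begin{thmB}
Let $M=\Gamma\backslash G$ be a compact solvmanifold of complex dimension $n$, with an
invariant complex structure $J$ of splitting type which is nilpotent on $\n$. Assume
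that a closed $2p$-form tames $J$.
\begin{enumerate}
\item If $1\le p\le n/2$, then $M$ admits an invariant flat K\"ahler metric. It is a
complex torus if $G$ is completely solvable.
\item If $n/2<p<n$ and $G$ is nilpotent, then $M$ has at least $2(n-p)$ independent
closed holomorphic $1$-forms.
\end{enumerate}
\end{thmB}

For every pair with $n/2<p<n$ there is a non-toral nilmanifold with nilpotent complex
structure and a closed definite $(p,p)$-form (Example \ref{ex}). So neither theorem
extends to a larger range of $p$.

Our results do not cover all invariant complex structures on solvmanifolds. We do not
know whether the hypothesis on $J[\g,\g]$ can be removed from Theorem A. Nor do we know
whether ``definite'' can be replaced there by ``taming''. Our proof uses positivity of
the product of two definite forms, and this fails for taming forms \cite{BP}.

As in \cite{FK}, where symplectic reduction \cite{BC} is used, we argue by induction
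and remove a small ideal at each step. Contraction of a $p$-K\"ahler form along a
central complex line already appears in \cite{FM}. There are three further
ingredients. The first is a Lefschetz lemma for taming forms, which controls the
extension class of the ideal. The second produces the ideal when $n=2p$: we pair the
form with its images under a twisted holomorphic flow, in the spirit of the volume
bounds of Fujiki and Lieberman \cite{Fu,Li}. The third produces the ideal when $n>2p$,
from the structure of the stabilizer of a definite form.

\section{Preliminaries}

Dimensions of $J$-invariant spaces are complex dimensions unless we say otherwise.
Taming and definite forms keep these properties when restricted to a complex subspace
of dimension at least $p$. They also keep them when contracted with the oriented area
element of a complex line, the result being a form on the quotient. A taming form of
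degree zero is a positive number. An endomorphism $N$ acts on forms by
$(N\cdot\alpha)(Y_1,\dots,Y_k)=-\sum_j\alpha(Y_1,\dots,NY_j,\dots,Y_k)$.

We begin with two lemmas of linear algebra.

\begin{lemma}\label{lef}
Let $\eta$ be a $2j$-form taming $J$ on a vector space $V$ of dimension $m>2j$. If $F$
is a complex $2$-form with $F\wedge\eta=0$, then $F=0$.
\end{lemma}

\begin{proof}
As $\eta$ is real, we may assume that $F$ is real. Suppose that $F$ has rank $2r>0$.
Let $K$ be its kernel and $V=W\oplus K$ a real splitting. Write $\eta=\sum\eta_s$ with
$\eta_s\in\Lambda^sW^*\otimes\Lambda^{2j-s}K^*$. Then $F\wedge\eta_s=0$ for each $s$.
Since $F$ is symplectic on $W$, wedging with it is injective on $\Lambda^sW^*$ for
$s<r$. So $\eta_s=0$ for $s<r$. It follows that $\eta$ vanishes on every real
$2j$-plane $L$ with
\begin{equation}\label{incid}
\dim_\R(L\cap K)>2j-r .
\end{equation}
We get a contradiction by finding a complex $L$ with this property.

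If $\dim(K+JK)<j$, take $L\supset K$. Then \eqref{incid} holds because
$2m-r\ge m>2j$.

Otherwise put $K_0=K\cap JK$ and $a=\dim K_0$. If $a\ge j$, take $L\subset K_0$. If
$a<j$, write $K=K_0\oplus R$, so that $K+JK=K_0\oplus R\oplus JR$. Take
$L=K_0\oplus R'\oplus JR'$ with $R'\subset R$ of real dimension $j-a$. Then
$\dim_\R(L\cap K)\ge j+a$. From $\dim_\R(K+JK)=4m-4r-2a\le2m$ we get
$2a\ge a\ge m-2r$. Hence $a+r\ge m/2>j$, and \eqref{incid} holds.
\end{proof}

\begin{lemma}\label{stab}
Let $\Psi$ be a definite $(p,p)$-form on a vector space $V$ of dimension $m\ge2p\ge2$.
Let $N_1,N_2$ be commuting real endomorphisms with $N_1\cdot\Psi=N_2\cdot\Psi=0$ and
\begin{equation}\label{integ}
N_2J-JN_2=N_1+JN_1J .
\end{equation}
Then $N_1,N_2$ commute with $J$ and are semisimple with imaginary eigenvalues.
\end{lemma}

\begin{proof}
Let $\s=\{N:N\cdot\Psi=0\}$, the Lie algebra of a real algebraic group. It contains
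$J$, so $\s=\s_0\oplus\s_1$, where $\s_0$ commutes and $\s_1$ anticommutes with $J$.
Every subspace stable under $\ad_J$ splits accordingly. For $B\in\s_1$ we have
\begin{equation}\label{BJB}
JB=\tfrac12[J,B],\qquad [B,JB]=-2JB^2 .
\end{equation}
The elements of $\s_0$ are skew-Hermitian on $\Lambda^pV^{1,0}$ for the metric defined
by $\Psi$. As $0<p<m$, they are semisimple on $V$ with imaginary eigenvalues. So it
suffices to show that $N_1,N_2\in\s_0$.

Let $\fu$ be the Lie algebra of the unipotent radical. Then $\fu\cap\s_0=0$, so
$\fu\subset\s_1$. By \eqref{BJB}, every $B\in\fu$ has $JB^2\in\fu\cap\s_0$, that is,
$B^2=0$. Thus $\ker B$ is a complex subspace of dimension at least $m/2\ge p$. If
$e_1=Be\ne0$, complete $e_1$ to complex independent vectors $e_1,\dots,e_p$ of
$\ker B$. Then
\[
0=(B\cdot\Psi)(e,Je_1,e_2,Je_2,\dots,e_p,Je_p)=-\Psi(e_1,Je_1,\dots,e_p,Je_p),
\]
which is impossible. So $\fu=0$ and the group is reductive.

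By Mostow's theorem \cite{Mo}, there is a scalar product on $V$ for which $\s$ is
stable under transposition. By conjugacy of maximal compact subgroups we may assume
that $J$ is skew. Write $\s=\s^-\oplus\s^+$ for the skew and symmetric parts. We have
$\s^+\cap\s_0=0$, so $\s^+\subset\s_1$ and
\[
[\s^-\cap\s_1,\s^+]\subset\s^+\cap\s_0=0 .
\]
The centralizer $\s'$ of $\s^+$ in $\s^-$ is therefore an ideal containing
$\s^-\cap\s_1$. Let $\s''$ be its orthogonal complement for the trace form. Then
$\s=\s'\oplus\s''$ is a sum of ideals. The elements of $\s'\cap\s_1$ are skew, and those
of $\s''\cap\s_1$ are symmetric.

Equation \eqref{integ} says that the $\s_1$-parts of $N_1,N_2$ have the form $B,JB$.
Let $N_1',N_2'$ be the components of $N_1,N_2$ in either of the two ideals. They
commute, and by \eqref{BJB} their $\s_1$-parts again have the form $B',JB'$.
Endomorphisms anticommuting with $J$ are traceless, and $\tr(J[A_1,A_2])=0$ for
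$A_1,A_2\in\s_0$. Hence
\[
0=\tr\big(J[N_1',N_2']\big)=\tr\big(J[B',JB']\big)=2\tr(B'^2).
\]
Since $B'$ is skew or symmetric, $B'=0$. So $B=0$.
\end{proof}

From now on $\g$ is a real Lie algebra with an integrable complex structure $J$, of
dimension $n$. We call $(\g,J)$ \emph{flat} if there is a basis of $(1,0)$-forms with
\begin{equation}\label{flat}
d\varphi^j=i\theta_j\wedge\varphi^j ,
\end{equation}
where each $\theta_j$ is a real form in the span of those $\varphi^k,\bar\varphi^k$ for
which $\theta_k=0$. On the group we then have $\varphi^j=e^{if_j}dz_j$ with $f_j$ real,
so $i\sum\varphi^j\wedge\bar\varphi^j$ is a flat K\"ahler form. A flat algebra is a
semidirect product $\fb\ltimes\fc$ of abelian $J$-invariant subalgebras, with
$\fc=[\g,\g]$, on which $\fb$ acts by rotations. If it is completely solvable, it is
abelian.

For a flat algebra, give $\varphi^j$ the weight $\theta_j$ and $\bar\varphi^j$ the
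weight $-\theta_j$. Let $E_\mu$ be the span of the monomials of weight $\mu$. Then
\[
\mu\in E_0,\qquad E_\mu\wedge E_\nu\subset E_{\mu+\nu},\qquad
d=i\mu\wedge\ \text{ on }E_\mu .
\]
So $E_\mu$ is acyclic for $\mu\neq0$, and closed $1$-forms lie in $E_0$. The closure
$T$ of $\exp(\ad\fb)$ is a compact torus of automorphisms commuting with $J$. The
projection $\alpha\mapsto\alpha_0$ onto $E_0$ is the average over $T$. It preserves
taming forms and definite forms, kills exact forms, and preserves the class of a closed
form.

A \emph{unitary line} of a Lie algebra $(\g,J)$ is an ideal $\h$ with
$\h_\C=\C v\oplus\C\bar v$, where $v\in\g^{1,0}$ and $[Y,v]=-i\theta(Y)v$ for a real
$1$-form $\theta$. Then $\theta$ is closed and vanishes on $\h$. If $\g$ is unimodular,
so is $\g/\h$. We call the forms on $\g/\h$ \emph{basic}. Choose a $(1,0)$-form
$\varphi$ with $\varphi(v)=1$, and put $d_\theta=d-i\theta\wedge$. Then
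\begin{equation}\label{dphi}
d_\theta\varphi=F,\qquad F\text{ basic},\qquad F^{0,2}=0,\qquad d_\theta F=0 .
\end{equation}
Every real $2p$-form can be written with basic $\eta,\zeta,\Psi'$ as
\begin{equation}\label{dec}
\Psi=i\varphi\wedge\bar\varphi\wedge\eta+\varphi\wedge\zeta
+\bar\varphi\wedge\bar\zeta+\Psi' .
\end{equation}
If $d\Psi=0$, the coefficients of $\varphi\wedge\bar\varphi$ and of $\bar\varphi$ in
$d\Psi$ give
\begin{equation}\label{closed}
d\eta=0,\qquad iF\wedge\eta=d_\theta\bar\zeta .
\end{equation}

\begin{lemma}\label{red}
Let $\h$ be a unitary line and $\Psi$ a closed taming $2p$-form on $\g$. Then $\g/\h$
has a closed taming form of degree $2p-2$ if $p\ge2$, and of degree $2$ if $p=1$. If
$\Psi$ is definite, so is this form.
\end{lemma}

\begin{proof}
For $p\ge2$ take $\eta$. For $p=1$ rescale $\Psi$ so that $\eta=1$. Then
$\Psi=i\psi\wedge\bar\psi+\Phi$ with $\psi=\varphi+\gamma$, where $\gamma$ and $\Phi$
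are basic. The form $d_\theta\psi$ is basic, so $d\Psi=0$ gives $d_\theta\psi=0$ and
$d\Phi=0$. After changing $\varphi$ we may assume that $\gamma$ has type $(0,1)$. On
$\ker\varphi\cong\g/\h$ we have $\Phi=\Psi+i\bar\gamma\wedge\gamma$, so $\Phi$ tames
$J$. If $\Psi$ has type $(1,1)$, then $\gamma=0$ and $\Phi$ has type $(1,1)$.
\end{proof}

\begin{lemma}\label{ext}
Let $\h$ be a unitary line with $\g/\h$ flat. If $\g$ has a closed taming $2p$-form
with $1\le p\le n/2$, then $\g$ is flat.
\end{lemma}

\begin{proof}
We use the weight decomposition of $\g/\h$. The form $\theta$ is closed, so
$\theta\in E_0$, and $d_\theta=i(\mu-\theta)\wedge$ on $E_\mu$.

Consider a component $F_\mu$ of $F$ with $\nu=\mu-\theta\ne0$. By \eqref{dphi},
$\nu\wedge F_\mu=0$. So $F_\mu=i\nu\wedge\gamma$, where
$\gamma=-i\,\iota_YF_\mu\in E_\mu$ for any $Y\in\fb$ with $\nu(Y)=1$. Since
$F_\mu^{0,2}=0$, we have $\gamma^{0,1}=c\,\nu^{0,1}$ for some $c\in\C$. If $c\ne0$, this
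forces $\mu=0$. In either case $\gamma-c\nu$ is a $(1,0)$-form in $E_\mu$, and
$d_\theta(\gamma-c\nu)=F_\mu$. Subtracting these forms from $\varphi$, we may assume
that $F\in E_\theta$.

Now $d_\theta$ vanishes on $E_\theta$, so the $E_\theta$-component of \eqref{closed}
reads $F\wedge\eta_0=0$. The form $\eta_0$ has degree $2p-2$ and tames $J$ on a space
of dimension $n-1>2p-2$. By Lemma \ref{lef}, $F=0$. So $\varphi$ completes a basis
\eqref{flat} of $\g/\h$ to one of $\g$.
\end{proof}

\section{Main results}

Call $(\g,J)$ \emph{admissible} if $\g$ is solvable and unimodular, and $J[\g,\g]$ lies
in the nilradical. Then $\m=[\g,\g]+J[\g,\g]$ is a nilpotent $J$-invariant ideal.
Admissibility passes to $J$-invariant ideals and to quotients by unitary lines. The
next two propositions provide such lines.

\begin{proposition}\label{middle}
Let $(\g,J)$ be admissible of dimension $n=2p\geq 2$, with a closed definite
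$(p,p)$-form $\Psi$. Then $\g$ has a unitary line.
\end{proposition}

\begin{proof}
We may assume that $\m\ne0$. The solvable algebra $\g^{0,1}$ acts on
$\m_\C/\m^{0,1}$. By Lie's theorem there are a non-zero $v\in\m^{1,0}$ and a
$(0,1)$-form $\mu$ such that
\begin{equation}\label{eig}
[Z,v]-\mu(Z)v\in\g^{0,1}\qquad\text{for all }Z\in\g^{0,1}.
\end{equation}
As $\m$ is nilpotent, $\mu$ vanishes on $\m$. So $\theta=-i\mu+i\bar\mu$ is a real
closed form which vanishes on $\m$. Define an endomorphism of $\g_\C$ by
\[
DY=[v,Y]+i\theta(Y)v .
\]
We will show that $D=0$, which says that $v$ spans a unitary line.

The map $D$ preserves $\g^{1,0}$ by integrability, and $\g^{0,1}$ by \eqref{eig}. So the
real endomorphisms
\[
N_s=e^{-is}D+e^{is}\bar D,\qquad s\in\R,
\]
commute with $J$. They map $\g$ into $\m$ and restrict to inner derivations of $\m$,
so they are nilpotent.

We claim that for $k\ge1$ the form
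\begin{equation}\label{avg}
\frac1{2\pi}\int_0^{2\pi}(N_s\cdot{})^k\,\Psi\,ds
\end{equation}
is exact on $\g$. If $\theta=0$, each $N_s$ is an inner derivation of $\g$, and the
claim follows from Cartan's formula. If $\theta\ne0$, let $f$ be a primitive of
$\theta$ on the simply connected group $G$ of $\g$. Consider the real vector field
\[
U=e^{-if}v+e^{if}\bar v
\]
on $G$. We have $Uf=0$, and $[U,Y]=N_fY$ for left-invariant $Y$. The space of forms
$\bigoplus_{l\in\mathbb Z}e^{ilf}\Lambda\g_\C^*$ is stable under $\iota_U$, and $d$
preserves each summand. In this space
\[
(N_f\cdot{})^k\Psi=L_U^k\Psi=d\big(\iota_UL_U^{k-1}\Psi\big).
\]
The component with $l=0$ is \eqref{avg}, which proves the claim.

Since $\g$ is unimodular, its exact forms of top degree vanish. The claim therefore
gives, for all real $t$,
\begin{equation}\label{const}
\frac1{2\pi}\int_0^{2\pi}\Psi\wedge\big(e^{tN_s}\big)^*\Psi\;ds=\Psi\wedge\Psi .
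\end{equation}
Write $\Psi=i^{p^2}\sum\alpha_j\wedge\bar\alpha_j$. For a complex linear map $A$ of
$\g$,
\[
\Psi\wedge A^*\Psi=i^{n^2}\sum_{j,k}(\alpha_j\wedge A^*\alpha_k)\wedge
\overline{(\alpha_j\wedge A^*\alpha_k)} .
\]
The wedge pairing on $\Lambda^{p,0}$ is non-degenerate, because $n=2p$. So the right
side is a fixed volume form times $\|A^*\|^2$, for a Hermitian norm on
$\mathrm{End}(\Lambda^{p,0})$.

By \eqref{const}, the map $t\mapsto(e^{tN_s})^*$, which is a polynomial with values in
$L^2\big([0,2\pi],\mathrm{End}(\Lambda^{p,0})\big)$, has constant norm. Hence it is
constant, and $N_s$ acts trivially on $\Lambda^{p,0}$ for all $s$. As $0<p<n$, we get
$N_s=0$ for all $s$. So $D=0$.
\end{proof}

\begin{proposition}\label{above}
Let $(\g,J)$ be admissible of dimension $n>2p\ge2$, with a closed definite
$(p,p)$-form $\Psi$. Assume that $\g$ has a flat $J$-invariant ideal
$\fk\supset[\g,\g]$ of dimension $n-1$. Then $\g$ has a unitary line.
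\end{proposition}

\begin{proof}
Write $\fk=\fb\ltimes\fc$, with torus $T$, as in Section 2. Choose $A\notin\fk$, and
let $N_1,N_2$ be the restrictions of $\ad_A,\ad_{JA}$ to $\fk$. They preserve
$\fc=[\fk,\fk]$, and they satisfy \eqref{integ} because $J$ is integrable.

An element of $[\g,\g]$ acts on $\fc$ nilpotently. It also acts semisimply, as it
belongs to $\fk$. So $[\g,\g]$ centralizes $\fc$. Therefore $N_1$, $N_2$ and $\ad\fb$
commute on $\fc$.

Let $N_j^\circ$ be the block diagonal part of $N_j$ for the splitting $\fb\oplus\fc$.
It commutes with $T$. The remaining block maps $\fb$ to $\fc$, and $T$ has no fixed
vector in $\fc$. So $N_j^\circ$ is the average of $N_j$ over $T$, and the pair
$N_1^\circ,N_2^\circ$ satisfies \eqref{integ}. These two maps commute, since
$[A,JA]\in\fk$ acts trivially on $\fc$ and on $\fk/\fc$.

Let $\Psi_0$ be the average of $\Psi|_\fk$ over $T$. It is definite and cohomologous to
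$\Psi|_\fk$. By Cartan's formula on $\g$, the forms $N_j\cdot\Psi|_\fk$ are exact on
$\fk$. Since $N_j$ is a derivation, $N_j\cdot\Psi_0$ is exact too. Averaging gives
$N_j^\circ\cdot\Psi_0=0$. As $\dim\fk\ge2p$, Lemma \ref{stab} shows that the
$N_j^\circ$ commute with $J$ and are semisimple with imaginary eigenvalues.

Put $\mathfrak a=\fc$ if $\fc\ne0$, and $\mathfrak a=\fk$ otherwise. This is an ideal
of $\g$, and $N_j=N_j^\circ$ on it. So $\g$ acts on $\mathfrak a$ by commuting complex
linear maps with imaginary eigenvalues. A common eigenline is a unitary line.
\end{proof}

\begin{theorem}\label{lieA}
Let $(\g,J)$ be admissible of dimension $n$, with a closed definite $(p,p)$-form, where
$1\le p\le n/2$. Then $(\g,J)$ is flat.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $p$ at once. If $n=2p$, there is a unitary line by
Proposition \ref{middle}.

Let $n>2p$. If $\m=\g$, then $\g$ is nilpotent and has no non-zero closed $(1,0)$-form.
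This contradicts Salamon's theorem that every complex structure on a nilpotent Lie
algebra has such a form \cite{Sa}. So there is a complex hyperplane $\fk\supset\m$. It
is an admissible ideal, and the given form restricts to a closed definite form on it.
Since $n-1\ge2p$, it is flat by induction. Proposition \ref{above} now gives a unitary
line.

In both cases let $\h$ be this line. If $n=2$, then $\g/\h$ is unimodular of real
dimension two, hence abelian. If $n>2$, Lemma \ref{red} gives a closed definite
$(p',p')$-form on $\g/\h$, with $p'=\max(p-1,1)\le(n-1)/2$. So $\g/\h$ is flat by
induction, and Lemma \ref{ext} concludes the proof.
\end{proof}

We turn to taming forms. A \emph{unitary flag} is a chain of ideals
$0=\g_0\subset\g_1\subset\dots\subset\g_n=\g$ such that each $\g_j/\g_{j-1}$ is a
unitary line of $\g/\g_{j-1}$. The complex structure is \emph{nilpotent} if there is
such a chain with $[\g,\g_j]\subset\g_{j-1}$.

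\begin{proposition}\label{flag}
Let $(\g,J)$ have a unitary flag and a closed taming $2p$-form, with $1\le p<n$. If
$2p\le n$, then $\g$ is flat. If $2p>n$, then $\g/\g_{2p-n}$ is flat.
\end{proposition}

\begin{proof}
The first statement follows by induction from Lemmas \ref{red} and \ref{ext}, as at the
end of the last proof. If $2p>n$, apply Lemma \ref{red} $2p-n$ times. We obtain a closed
taming form of degree $2(n-p)$ on $\g/\g_{2p-n}$, which has dimension $2(n-p)$. So the
first statement applies to this quotient.
\end{proof}

\begin{theorem}\label{lieB}
Let $\g=\fb\ltimes\n$ be unimodular of splitting type, with $J$ nilpotent on $\n$. If
$\g$ has a closed taming $2p$-form $\Psi$ with $1\le p\le n/2$, then $(\g,J)$ is flat.
\end{theorem}

\begin{proof}
Define $\mathfrak z_0=0$ and
\[
\mathfrak z_l=\{X\in\n:[X,\n]+[JX,\n]\subset\mathfrak z_{l-1}\}.
\]
This series exhausts $\n$, because $J$ is nilpotent, and it is preserved by $\fb$. By
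Lie's theorem we can refine it to a full flag $(\n_j)$ of $J$-invariant ideals of $\g$.
On $\n_j/\n_{j-1}$ the algebra $\n$ acts trivially, and $\fb$ acts by a complex
character $\chi_j$. If all the $\chi_j$ are imaginary, this flag extends to a unitary
flag of $\g$, and Proposition \ref{flag} applies.

Suppose that they are not. Choose $A\in\fb$ such that $\mathrm{Re}\,\chi_j(A)\ne0$
whenever $\mathrm{Re}\,\chi_j\ne0$. Split $\n=\n^+\oplus\n^0\oplus\n^-$ according to
the sign of the real part of the eigenvalues of $\ad_A$. These subalgebras are
invariant under $J$ and $\fb$. By unimodularity, $d_\pm=\dim\n^\pm$ are both positive.
Replacing $A$ by $-A$ if necessary, we may assume that $d_+\ge d_-$.

We construct a $J$-invariant unimodular subalgebra $\fl$ of dimension $p$, normalized
by $A$, with $\tr(\ad_A|_\fl)>0$. If $d_+\ge p$, take $\fl=\n^+\cap\n_j$ for a suitable
$j$. If $d_+<p$, let $\fb'$ be the largest complex subspace of $\fb$ on which
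$B\mapsto\tr(\ad_B|_{\n^+})$ vanishes. It has codimension one. Consider the subalgebras
\[
\n^+\oplus(\n^0\cap\n_j)\qquad\text{and}\qquad\n^+\oplus\n^0\oplus\fb'',
\]
where $\fb''$ is any complex subspace of $\fb'$. They are unimodular, since $\fb$ acts
on $\n^0$ with imaginary eigenvalues. They are normalized by $A$, which acts on them
with positive trace. Their dimensions take all values from $d_+$ to $n-d_--1$. As
$d_-\le d_+\le p-1$, we have $n-d_--1\ge p$. So one of them can be taken as $\fl$.

Restrict the identity $\ad_A\cdot\Psi=d(\iota_A\Psi)$ to $\fl$. The right side is an
exact form of top degree on $\fl$, hence zero. The left side is
$-\tr(\ad_A|_\fl)\,\Psi|_\fl$, which is non-zero because $\Psi$ tames $J$. This
contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Since $G$ has a lattice, it is unimodular \cite{Mi}. Evaluate the given form on
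left-invariant vector fields and integrate over $M$ against a bi-invariant volume form.
This symmetrization \cite{Be,FG} commutes with $d$. It preserves taming forms and
definite forms, as these conditions are convex. So we may assume that the form is
invariant.

Theorems \ref{lieA} and \ref{lieB} now give an invariant flat K\"ahler metric when
$p\le n/2$. If $G$ is completely solvable, then $\g$ is abelian and $M$ is a complex
torus. Conversely, the $p$-th power of a K\"ahler form is closed and definite. This
proves Theorem A and part (1) of Theorem B.

In part (2), the flag constructed in the proof of Theorem \ref{lieB} is unitary,
because $\g$ is nilpotent. By Proposition \ref{flag}, $\g$ has a flat, hence abelian,
quotient of dimension $2(n-p)$. Its $(1,0)$-forms give the required closed holomorphic
forms on $M$.
\end{proof}

\begin{example}\label{ex}
Let $n/2<p<n$. Put $q=p-1$ and $q'=n-p$, so that $1\le q'\le q$ and $q+q'+1=n$. Consider
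the nilpotent Lie algebra with $(1,0)$-forms
$\xi^1,\dots,\xi^q,\rho^1,\dots,\rho^{q'},\varphi$ and structure equations
\[
d\xi^j=d\rho^k=0,\qquad d\varphi=\omega_1-\omega_2,
\]
where $\omega_1=i\sum\xi^j\wedge\bar\xi^j$ and $\omega_2=i\sum\rho^k\wedge\bar\rho^k$.
Its structure constants are rational, so it defines a non-toral nilmanifold. The
complex structure is nilpotent. The form $\eta=\sum_{a=0}^q\omega_1^a\wedge\omega_2^{q-a}$
satisfies
\[
(\omega_1-\omega_2)\wedge\eta=\omega_1^{q+1}-\omega_2^{q+1}=0 .
\]
Hence
\[
\Psi=i\varphi\wedge\bar\varphi\wedge\eta+(\omega_1+\omega_2)^p
\]
is closed. It is diagonal in the monomial basis of $\Lambda^{p,0}$, with positive
coefficients, so it is definite. The nilmanifold is not K\"ahler \cite{BG,Ha1}. Thus the
range $p\le n/2$ is optimal in Theorems A and B. When $n=2p-1$ there are exactly
$n-1=2(n-p)$ independent closed holomorphic $1$-forms, so the bound in part (2) of
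Theorem B is attained.
\end{example}

\end{document}
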